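\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,stmaryrd,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Grade-two fluids in three dimensions]{A convergent post-processed finite element method for grade-two fluids in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a linearly implicit finite element method for three-dimensional grade-two (second-grade) fluids, including the Euler-$\alpha$ equations. Its only unknowns are the velocity and the pressure. The velocity gradient is transported by an upwind discontinuous Galerkin form, whose advecting field is a divergence-free post-processing of the velocity. We prove energy stability and error estimates of arbitrarily high order on shape-regular meshes, with no restriction on the stepsize. In a convex polyhedron the $H^1$ error is $O(\tau+h)$ under no other hypotheses than those of the existence theory. Steady flows with small data are treated as well. Earlier convergence proofs for finite element methods for this model were confined to two dimensions.
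\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the finite element approximation of an incompressible fluid of grade two. Its motion is governed by the third-order system
\begin{subequations}\label{PDE}
\begin{align}
\partial_t(u-\alpha\Delta u)-\nu\Delta u+\curl(u-\alpha\Delta u)\times u+\nabla P&=f
&&\mbox{in }\Omega\times(0,T],\label{PDEa}\\
\nabla\cdot u&=0&&\mbox{in }\Omega\times(0,T],
\end{align}
\end{subequations}
posed in a bounded Lipschitz polyhedron $\Omega\subset\R^3$ and supplemented by
\begin{align}\label{IBC}
u=0\quad\mbox{on }\partial\Omega\times[0,T],\qquad u(\cdot,0)=u^0\quad\mbox{in }\Omega .
\end{align}
Here $u$ is the velocity, $P$ is a modified pressure, $\nu\ge0$ is the viscosity, and $\alpha>0$ is the normal stress modulus \cite{DF}. For $\nu=0$ these are the Euler-$\alpha$ equations \cite{HMR}. To fix constants we assume $\alpha,\nu\le1$; any other upper bound would do.

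The natural class of solutions is defined by the condition that the generalized vorticity $z=\curl(u-\alpha\Delta u)$ lies in $L^2$. In smooth three-dimensional domains such solutions exist locally in time, and globally if $\nu>0$ and the data are small \cite{CO,GGS,CG}. Steady solutions for small data were obtained in \cite{Be99}, and the problem in convex polyhedra was studied in \cite{Be12}. We refer to \cite{CGR} for an account of the theory.

In two dimensions the numerical analysis of \eqref{PDE} is well developed. Girault and Scott \cite{GS} split the steady problem into a generalized Stokes system for $u$ and a transport equation for $z$. They proved convergence of several schemes for all data, and error estimates in convex polygons under restrictions on the data. Other planar schemes were analyzed in \cite{BS,ABGH} for steady flows and in \cite{GSa,AS} for time-dependent flows; see the survey \cite{GH}. Pollock and Scott \cite{PS22,PS24} proposed a splitting algorithm for steady flows which also applies in three dimensions. They proved its convergence for small data at the continuous level, and studied its discretization computationally.

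The planar theory rests on the fact that $z$ is a transported scalar, so that its $L^2$ norm can be bounded without any pointwise control of $\nabla u$. In three dimensions $z$ is a vector field and satisfies
\begin{align*}
\partial_tz+\frac\nu\alpha z+(u\cdot\nabla)z-(z\cdot\nabla)u=\curl\Big(f+\frac\nu\alpha u\Big).
\end{align*}
Because of the stretching term, an $L^2$ bound for a discrete $z$ calls for a $W^{1,\infty}$ bound of the discrete velocity. In addition, error estimates for this equation use derivatives of $z$, which the existence theory does not provide in a polyhedron. To our knowledge, it has remained open whether a finite element method for \eqref{PDE} can be proved to converge in three dimensions, in either the steady or the time-dependent case.

Our aim is to give such a method, with error estimates that hold for solutions in the natural class. We do not discretize $z$. Instead, we write the third-order term as the divergence of a corotational derivative of $\nabla u$, and apply an upwind discontinuous Galerkin (DG) form \cite{JP} to the projected gradient of an $H^1$-conforming velocity. The scheme then inherits the energy law of \eqref{PDE}. The error can be estimated in the energy norm, as in the uniqueness proof for the continuous problem \cite{CO,CG}, and no bound of the numerical solution enters. The derivatives of $u$ that are missing near edges and vertices are compensated by the no-slip condition, through Hardy's inequality.

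Several ingredients of the method are known. Li, Qiu and Yang \cite{LQY} drove an upwind DG method for the density of a variable-density flow by a divergence-free Raviart--Thomas post-processing of a conforming velocity, and thereby avoided $W^{1,\infty}$ bounds of the numerical velocity. We use this device for the velocity gradient, with a local post-processing as in \cite{CKS}. The post-processing of test functions, which removes the pressure from the velocity error, is due to Linke \cite{Li}; see also \cite{LMT}. Upwinding of a tensor is classical for viscoelastic models in which the stress is a separate unknown \cite{BaSa}.

Section \ref{sec:main} describes the method and states three theorems. The error estimates are proved in Section \ref{sec:error}, and their hypotheses are verified for convex polyhedra in Section \ref{sec:convex}.

\section{Main results}\label{sec:main}

\subsection{Notation}

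The inner product and norm of $L^2(D)$ are written $(\cdot,\cdot)_D$ and $\|\cdot\|_D$, and the subscript is dropped for $D=\Omega$. We set $(\nabla v)_{ij}=\partial_jv_i$, take the divergence of a matrix by rows, and use the Frobenius norm for tensors. Let
\begin{align*}
V&=\{v\in H^1_0(\Omega)^3:\nabla\cdot v=0\},&
Y&=\{v\in V:\curl\Delta v\in L^2(\Omega)^3\},
\end{align*}
where $Y$ carries the graph norm. With $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, let $B_x$ and $B_x'$ be the balls with centre $x$ and radii $\frac12\delta(x)$ and $\frac34\delta(x)$. For an integer $r\ge1$ we put
\begin{align*}
\Lambda(v)&=\|\nabla v\|_{L^\infty(\Omega)}+\sup_{x\in\Omega}\|\nabla^2v\|_{L^3(B_x)},\\
\|v\|_{X^r}&=\|v\|_{H^{r+1}(\Omega)}+\|\delta\,\nabla^{r+2}v\|+\Lambda(v),
\end{align*}
and denote by $X^r$ the space of $v\in V$ for which this norm is finite. It contains $V\cap H^{r+2}(\Omega)^3$. We shall see that $Y\subset X^1$ if $\Omega$ is convex.

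Let $\CT_h$ be a conforming, shape-regular tetrahedral mesh of $\Omega$, with $h_K=\operatorname{diam}K$ and $h=\max_Kh_K$. It need not be quasi-uniform. The union of the elements touching $K$ is $\omega_K$, and the set of interior faces is $\CF_h$. Each $F\in\CF_h$ has a unit normal $n_F$ pointing from its $-$ side to its $+$ side, and
$$
\lb\phi\rb=\phi^--\phi^+,\qquad\{\phi\}=\tfrac12(\phi^-+\phi^+).
$$

We write $P_j$ for the polynomials of degree at most $j$, with $P_{-1}=\{0\}$. Let $\beta_K$ be the product of the four barycentric coordinates of $K$, and $\beta_F$ the product of the three that do not vanish on the face $F$. Fix $k\ge1$, put $\ell=\max(k-2,0)$, and define
\begin{align*}
V_h&=\Big\{v\in H^1_0(\Omega)^3: v|_K\in\Big(P_k+\sum_{F\subset\partial K}\beta_FP_\ell+\beta_KP_{k-2}\Big)^3\ \ \forall K\in\CT_h\Big\},\\
M_h&=\Big\{q\in L^2(\Omega): q|_K\in P_{k-1}\ \ \forall K\in\CT_h,\ \ \textstyle\int_\Omega q=0\Big\},\\
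Z_h&=\{v\in V_h:(\nabla\cdot v,q)=0\ \ \forall q\in M_h\}.
\end{align*}
For $k=2$ this is the conforming Crouzeix--Raviart pair; see \cite{BBF}. Let $\Pi_h$ be the $L^2$ projection onto discontinuous piecewise polynomials of degree $k-1$, and set $G_hv=\Pi_h\nabla v$.

The post-processing $R_h$ is the Brezzi--Douglas--Marini interpolation \cite[Chapter 2]{BBF}. For $v\in H^1_0(\Omega)^3$, the polynomial $R_hv|_K\in P_k^3$ is determined by
\begin{align}\label{BDM}
\begin{aligned}
((v-R_hv)\cdot n_F,q)_F&=0&&\forall q\in P_k,\ F\subset\partial K,\\
(v-R_hv,\psi)_K&=0&&\forall\psi\in P_{k-2}^3+x\times P_{k-2}^3 .
\end{aligned}
\end{align}
The normal component of $R_hv$ is continuous across faces and vanishes on $\partial\Omega$, and $\nabla\cdot R_hv=\Pi_h\nabla\cdot v$. Thus $R_hv$ is an exactly divergence-free Raviart--Thomas field whenever $v\in Z_h$.

Let $b$ be an element of $R_hZ_h$ or of $V\cap W^{1,\infty}(\Omega)^3$. For piecewise $H^1$ vector or matrix fields $\phi$ and $\psi$, the upwind form is
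\begin{align*}
c(b;\phi,\psi)=\sum_{K\in\CT_h}((b\cdot\nabla)\phi,\psi)_K
-\sum_{F\in\CF_h}((b\cdot n_F)\lb\phi\rb,\{\psi\})_F
+\frac12\sum_{F\in\CF_h}(|b\cdot n_F|\lb\phi\rb,\lb\psi\rb)_F .
\end{align*}
Since $\nabla\cdot b=0$, elementwise integration by parts gives
\begin{align}
c(b;\phi,\psi)&=-\sum_{K\in\CT_h}(\phi,(b\cdot\nabla)\psi)_K+\sum_{F\in\CF_h}((b\cdot n_F)\phi^{\rm up},\lb\psi\rb)_F,\label{c-adj}\\
c(b;\psi,\psi)&=\frac12|\psi|_b^2,\qquad\mbox{where}\quad|\psi|_b^2:=\sum_{F\in\CF_h}\int_F|b\cdot n_F|\,|\lb\psi\rb|^2.\label{c-pos}
\end{align}
Here $\phi^{\rm up}=\phi^-$ where $b\cdot n_F>0$, and $\phi^{\rm up}=\phi^+$ elsewhere.

\subsection{The numerical method and its convergence}

We first recall the divergence form of \eqref{PDEa}. With $W(w)=\nabla w-(\nabla w)^T$, let
$$
Q(w,v)=\nabla v\,W(w)-W(w)\nabla v,\qquad S(u)=(u\cdot\nabla)\nabla u+Q(u,u).
$$
Since $W(w)$ is skew-symmetric, we have the pointwise identity
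\begin{align}\label{Q-skew}
Q(w,v):\nabla v=0 .
\end{align}
Let $u\in H^3_{\rm loc}$ be divergence-free and $G=\nabla u$. Then $Q(u,u)=G^TG-GG^T$, and
$$
\nabla\cdot\big((u\cdot\nabla)G-GG^T\big)=(u\cdot\nabla)\Delta u,\qquad
\nabla\cdot(G^TG)=G^T\Delta u+\tfrac12\nabla|G|^2 .
$$
Moreover, $\curl y\times u=(u\cdot\nabla)y+G^Ty-\nabla(u\cdot y)$ for any vector field $y$. Taking $y=u-\alpha\Delta u$ and absorbing all gradients into a new pressure $p$, we see that \eqref{PDEa} is equivalent to
\begin{align}\label{PDE2}
\partial_tu+(u\cdot\nabla)u-\nabla\cdot\sigma+\nabla p=f,\qquad
\sigma=\nu\nabla u+\alpha\nabla\partial_tu+\alpha S(u).
\end{align}

Accordingly, we define
\begin{align*}
(u,v)_\alpha&=(R_hu,R_hv)+\alpha(\nabla u,\nabla v),\qquad\|v\|_\alpha^2=(v,v)_\alpha,\\
N_h(w;u,v)&=c(R_hw;R_hu,R_hv)+\alpha\,c(R_hw;G_hu,G_hv)+\alpha(Q(w,u),\nabla v).
\end{align*}
Let $\tau=T/N$ and $t_n=n\tau$. We write $u^n=u(\cdot,t_n)$ and $D_\tau v^n=(v^n-v^{n-1})/\tau$, and a bar, as in $\bar f^n$, denotes the mean value over $(t_{n-1},t_n)$. Let $u_h^0$ be the $(\cdot,\cdot)_\alpha$-orthogonal projection of $u^0$ onto $Z_h$. For $n=1,\dots,N$, the method determines $(u_h^n,p_h^n)\in V_h\times M_h$ from the linear system
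\begin{subequations}\label{FEM}
\begin{align}
(D_\tau u_h^n,v_h)_\alpha+\nu(\nabla u_h^n,\nabla v_h)+N_h(u_h^{n-1};u_h^n,v_h)-(p_h^n,\nabla\cdot v_h)&=(\bar f^n,R_hv_h),\label{FEMa}\\
(\nabla\cdot u_h^n,q_h)&=0,
\end{align}
\end{subequations}
which is required to hold for every $(v_h,q_h)\in V_h\times M_h$.

By \eqref{c-pos} and \eqref{Q-skew},
\begin{align}\label{N-pos}
N_h(w_h;v_h,v_h)=\frac12|R_hv_h|_{R_hw_h}^2+\frac\alpha2|G_hv_h|^2_{R_hw_h}\ge0
\qquad\forall\,w_h\in Z_h,\ v_h\in V_h .
\end{align}
Hence each step is a coercive problem on $Z_h$ and has exactly one solution $u_h^n$. The pressure is then determined by the inf-sup condition, which follows from Lemma \ref{lem:I} below. The choice $v_h=u_h^n$ gives, for all $\tau$ and $h$, the energy inequality
\begin{align}\label{energy}
\|u_h^n\|_\alpha^2+2\tau\nu\|\nabla u_h^n\|^2\le\|u_h^{n-1}\|_\alpha^2+2\tau(\bar f^n,R_hu_h^n).
\end{align}

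In what follows, $r$ is an integer with $1\le r\le k$, and
$$
r_*=\min\big(r,\,k-\tfrac12\big).
$$
Constants denoted by $C$ depend only on $\Omega$, $k$ and the shape regularity of the mesh. Constants denoted by $C_M$ may also depend on $T$ and on the bound $M$ for the exact solution. Neither depends on $h$, $\tau$, $\alpha$, $\nu$ or the pressure.

\begin{theorem}\label{thm:time}
Let $f\in L^2(0,T;L^2(\Omega)^3)$, and let $u$ be a solution of \eqref{PDE}--\eqref{IBC} such that
\begin{align}\label{reg}
\sup_{0\le t\le T}\|u(t)\|_{X^r}+\|\partial_tu\|_{L^2(0,T;H^{r+1}(\Omega))}\le M .
\end{align}
Then, for all $\tau$ and $h$, the solution of \eqref{FEM} satisfies
\begin{align*}
&\max_{0\le n\le N}\Big(\|u^n-R_hu_h^n\|+\alpha^{\frac12}\|\nabla(u^n-u_h^n)\|\Big)
+\Big(\nu\sum_{n=1}^N\tau\|\nabla(u^n-u_h^n)\|^2\Big)^{\frac12}\\
&\qquad\le C_M\big(\tau+h^r+\alpha^{\frac12}h^{r_*}\big).
\end{align*}
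\end{theorem}

For the steady problem, let $\nu>0$ and $f\in L^2(\Omega)^3$. Given $w_h\in Z_h$, define $\mathcal S_h(w_h)\in Z_h$ by
\begin{align}\label{steady}
\nu(\nabla\mathcal S_h(w_h),\nabla v_h)+N_h(w_h;\mathcal S_h(w_h),v_h)=(f,R_hv_h)\qquad\forall v_h\in Z_h .
\end{align}
The discrete steady solutions are the fixed points of $\mathcal S_h$.

\begin{theorem}\label{thm:steady}
A discrete steady solution exists for every $f$. There is $c_*>0$, depending only on $\Omega$, $k$ and the shape regularity, with the following property. If $u$ is a steady solution of \eqref{PDE} with $\|u\|_{X^r}\le M$ and $\Lambda(u)\le c_*\nu$, then every discrete steady solution $u_h$ satisfies
$$
\|\nabla(u-u_h)\|\le C_{M,\nu}\big(h^r+\alpha^{\frac12}h^{r_*}\big),
$$
where the constant also depends on $\nu$. For an arbitrary $w_h^0\in Z_h$, the iterates $w_h^j=\mathcal S_h(w_h^{j-1})$ satisfy the same estimate with the additional term $2^{-j}\|\nabla(u-w_h^0)\|$ on the right.
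\end{theorem}

In a convex polyhedron, the hypotheses with $r=1$ follow from assumptions on the data.

\begin{theorem}\label{thm:convex}
Let $\Omega$ be a convex polyhedron and $k\ge2$.
\begin{enumerate}
\item[(i)] Let $u^0\in Y$ and $f,\curl f\in L^2(0,T_0;L^2(\Omega)^3)$. Then \eqref{PDE}--\eqref{IBC} has a solution $u\in L^\infty(0,T;Y)$ for some $T\in(0,T_0]$. For every $T\le T_0$ for which such a solution exists, it is unique, and
$$
\max_{0\le n\le N}\|u^n-u_h^n\|_{H^1(\Omega)}\le C'(\tau+h)
$$
for all $\tau$ and $h$, with $C'$ independent of $\tau$ and $h$.
\item[(ii)] There is $c_0>0$, depending only on $\Omega$, $k$ and the shape regularity, such that if $\nu>0$, $f\in L^2(\Omega)^3$ and $\|\curl f\|\le c_0\nu^2$, then \eqref{PDE} has a steady solution $u\in Y$, and every discrete steady solution satisfies
$$
\|u-u_h\|_{H^1(\Omega)}\le C''h,
$$
with $C''$ independent of $h$ and $\alpha$.
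\end{enumerate}
For $k=1$ both statements hold with $h^{1/2}$ in place of $h$.
\end{theorem}

\begin{remark}
The spatial order in Theorem \ref{thm:convex} for $k\ge2$ is that of the best approximation of $H^2$ functions. For smooth solutions and fixed $\alpha$, Theorem \ref{thm:time} gives the order $k-\frac12$ in $H^1$, with the loss of half an order that is usual for upwind DG methods \cite{JP}. This loss disappears from the bound when $\alpha\le h$. The uniformity in $\alpha$ and $\nu$ is to be understood for fixed $M$: the norms of the exact solution may grow if boundary layers form.
\end{remark}

\section{Error analysis}\label{sec:error}

\subsection{Preliminary results}

We use freely the local inverse inequalities for polynomials and the bounded overlap of the patches $\omega_K$. The trace embedding $H^1(K)\hookrightarrow L^4(\partial K)$ and scaling give
\begin{align}\label{trace}
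h_K^{\frac12}\|\phi\|_{\partial K}+h_K\|\phi\|_{L^4(\partial K)}\le C\big(\|\phi\|_K+h_K\|\nabla\phi\|_K\big)\qquad\forall\phi\in H^1(K).
\end{align}
For $0\le s\le k$ and $q\in\{2,\infty\}$, the operator $R_h$ has the standard approximation property
\begin{align}\label{R-approx}
\|v-R_hv\|_{L^q(K)}+h_K\|\nabla(v-R_hv)\|_{L^q(K)}\le Ch_K^{s+1}|v|_{W^{s+1,q}(K)} .
\end{align}
The case $s=0$, combined with the inverse and Poincar\'e inequalities, yields
\begin{align}\label{R-stab}
\|R_hv_h\|_K\le C\|v_h\|_K\quad\forall v_h\in V_h,\qquad
\|v\|_\alpha\le C_1\|\nabla v\|\quad\forall v\in H^1_0(\Omega)^3 .
\end{align}
Directly from the definition of $c$, for two advecting fields $a$ and $b$,
\begin{align}\label{c-Lip}
|c(a;\phi,\psi)-c(b;\phi,\psi)|&\le\sum_{K\in\CT_h}\int_K|a-b|\,|\nabla\phi|\,|\psi|\notag\\
&\quad+\sum_{F\in\CF_h}\int_F|(a-b)\cdot n_F|\,|\lb\phi\rb|\,(|\psi^-|+|\psi^+|).
\end{align}

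The numerical solution will be compared with the following local interpolant.

\begin{lemma}\label{lem:I}
Let $\mathcal M=P_{k-2}^{3\times3}+P_{k-1}\mathbb I$, where $\mathbb I$ is the identity matrix. There is a linear operator $I_h:H^1_0(\Omega)^3\to V_h$ such that, for $K\in\CT_h$, $0\le s\le k$ and $q\in\{2,\infty\}$,
\begin{align}
&(\nabla(v-I_hv),\Phi)_K=0\qquad\forall\Phi\in\mathcal M,\label{I-orth}\\
&\|v-I_hv\|_{L^q(K)}+h_K\|\nabla(v-I_hv)\|_{L^q(K)}\le Ch_K^{s+1}|v|_{W^{s+1,q}(\omega_K)}.\label{I-approx}
\end{align}
In particular, $I_h$ maps $V$ into $Z_h$.
\end{lemma}

\begin{proof}
Let $v_0$ be the Scott--Zhang interpolant of degree $k$ \cite{SZ}. It vanishes on $\partial\Omega$ and satisfies \eqref{I-approx}. For $F\in\CF_h$, let $\psi_F$ be the vector-valued homogeneous polynomial of degree $\ell$ in the three barycentric coordinates of $F$ for which $v-v_0-\beta_F\psi_F$ is orthogonal to $P_\ell^3$ on $F$. Set $v_1=v_0+\sum_F\beta_F\psi_F\in V_h$, where each term is supported in the two elements that share $F$. Then $v-v_1$ is orthogonal to $P_\ell^3$ on every face, including the boundary faces, where it vanishes. By scaling and \eqref{trace}, $v_1$ also satisfies \eqref{I-approx}.

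If $\Phi\in\mathcal M$ and $\nabla\cdot\Phi=0$, then $\Phi$ has degree at most $\ell$. This is clear for $k=1$. For $k\ge2$, the homogeneous part of $\Phi$ of degree $k-1$ has the form $\varphi\mathbb I$ with $\nabla\varphi=0$, and so it vanishes. Integration by parts therefore shows that the functional $\Phi\mapsto(\nabla(v-v_1),\Phi)_K$ vanishes on the divergence-free elements of $\mathcal M$. Consequently there is a unique $\psi_K\in\nabla\cdot\mathcal M\subset P_{k-2}^3$ with
$$
(\beta_K\psi_K,\nabla\cdot\Phi)_K=-(\nabla(v-v_1),\Phi)_K\qquad\forall\Phi\in\mathcal M .
$$
The function $I_hv=v_1+\sum_K\beta_K\psi_K$ satisfies \eqref{I-orth}. Since $\mathcal M$ is invariant under translations and dilations, we can choose $\Phi$ with $\nabla\cdot\Phi=\psi_K$ and $\|\Phi\|_K\le Ch_K\|\psi_K\|_K$. This gives $\|\psi_K\|_K\le Ch_K\|\nabla(v-v_1)\|_K$, and \eqref{I-approx} follows by the inverse inequalities.
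\end{proof}

Until the end of Section \ref{sec:nonlinear} we fix $u\in X^r$ with $\|u\|_{X^r}\le M$, and write
$$
\Lambda=\Lambda(u),\qquad\wh u=I_hu,\qquad\eta=u-\wh u,\qquad\xi=u-R_h\wh u,\qquad\Theta=\nabla u-G_h\wh u .
$$
Note that $\xi=(u-R_hu)+R_h\eta$ and $\Theta=(\nabla u-\Pi_h\nabla u)+\Pi_h\nabla\eta$. Hence \eqref{R-approx} and Lemma \ref{lem:I} imply, for $1\le s\le k$,
\begin{align}
&h_K^{-1}\|\xi\|_K+\|\nabla\xi\|_K+\|\nabla\eta\|_K+\|\Theta\|_K+h_K\|\nabla\Theta\|_K\le Ch_K^s|u|_{H^{s+1}(\omega_K)},\label{L2}\\
&h_K^{-1}|\xi|+|\nabla\xi|+|\nabla\eta|+|\Theta|\le C\Lambda\quad\mbox{a.e.\ in }K,\label{Linf}\\
&(\Theta,\Phi)_K=0\qquad\forall\Phi\in P_{k-2}^{3\times3}.\label{orth}
\end{align}

\subsection{Estimates near the boundary}

The second derivatives of $u$ need not be in $L^3(\Omega)$, nor the derivatives of order $r+2$ in $L^2(\Omega)$. We compensate for this by the inequality $|u|\le\Lambda\delta$, which follows from the no-slip condition, and by Hardy's inequality in a Lipschitz domain \cite[Section 1.4.4]{Gr},
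\begin{align}\label{Hardy}
\|v/\delta\|\le C\|\nabla v\|\qquad\forall v\in H^1_0(\Omega).
\end{align}
Let $x_j$ be the centres of a maximal disjoint family of balls of the form $B(x,\delta(x)/10)$. Then the balls $B_{x_j}$ cover $\Omega$, and the balls $B'_{x_j}$ have bounded overlap. On $B_x'$ we have $\frac14\delta(x)\le\delta\le2\delta(x)$.

\begin{lemma}\label{lem:weights}
Let $m$ be the piecewise constant function with values
$$
m_K=h_K^{-1}\min\big\{\Lambda,\ \|\nabla^2u\|_{L^3(\omega_K)}\big\}.
$$
Then
\begin{align}
&\|\nabla G_h\wh u\|_{L^\infty(K)}+h_K^{-\frac32}\|\Theta\|_{L^4(\partial K)}\le Cm_K,\label{m1}\\
&\|mv\|\le C\Lambda\|\nabla v\|\qquad\forall v\in H^1_0(\Omega)^3,\label{m2}\\
&\sum_{K\in\CT_h}\int_{\partial K}|u|\,|\Theta|^2\le C_Mh^{2r_*},\label{face}\\
&\|(u\cdot\nabla)\nabla u\|_{H^r(\Omega)}+\|Q(u,u)\|_{H^r(\Omega)}\le C_M,\label{product}
\end{align}
where the traces of $\Theta$ on $\partial K$ are taken from inside $K$.
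\end{lemma}

\begin{proof}
By \eqref{Linf} and the inverse inequality, the left side of \eqref{m1} is at most $C\Lambda/h_K$. By \eqref{trace}, \eqref{L2} with $s=1$ and the inverse inequality, it is also at most
$$
Ch_K^{-\frac32}\|\nabla^2u\|_{\omega_K}\le Ch_K^{-1}\|\nabla^2u\|_{L^3(\omega_K)}.
$$
This proves \eqref{m1}.

Let $\kappa\ge1$ be a constant such that $\operatorname{diam}\omega_K\le\kappa h_K$ for all $K$. Fix $x\in\Omega$ and consider the elements that meet $B_x$. On those with $\kappa h_K>\delta(x)/4$ we have $m\le4\kappa\Lambda/\delta(x)$. The others satisfy $\omega_K\subset B_x'$ and $\int_Km^3\le C\int_{\omega_K}|\nabla^2u|^3$. Since $B_x'$ is covered by a bounded number of balls $B_y$, it follows that $\|m\|_{L^3(B_x)}\le C\Lambda$. The H\"older and Sobolev inequalities now give
$$
\|mv\|_{B_x}\le C\Lambda\|v\|_{L^6(B_x)}\le C\Lambda\big(\|\nabla v\|_{B_x}+\|v/\delta\|_{B_x}\big).
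$$
We square, sum over $x=x_j$, and apply \eqref{Hardy} to obtain \eqref{m2}.

Put $\delta_K=\max_K\delta$. By \eqref{trace} and \eqref{L2},
$$
\int_{\partial K}|u|\,|\Theta|^2\le C\Lambda\,\delta_Kh_K^{2s-1}|u|^2_{H^{s+1}(\omega_K)},\qquad1\le s\le k .
$$
If $r=k$, the choice $s=k$ gives \eqref{face}. Let $r<k$. When $\delta_K\le2\kappa h_K$ we take $s=r$ and get the bound $C\Lambda h^{2r}|u|^2_{H^{r+1}(\omega_K)}$. Otherwise $\delta\ge\delta_K/2\ge h_K$ on $\omega_K$, and $s=r+1$ gives the bound $C\Lambda h^{2r}\|\delta\nabla^{r+2}u\|^2_{\omega_K}$. Summation over $K$ proves \eqref{face}.

Finally, apply the Leibniz rule to the derivatives of order at most $r$ in \eqref{product}. The terms in which $u$ is not differentiated are bounded by $\Lambda\delta|\nabla^{j+2}u|$ with $j\le r$. The other terms are bounded by $|\nabla^{i+1}u|\,|\nabla^{j+1}u|$ with $i+j\le r$. By the Gagliardo--Nirenberg inequality, their $L^2$ norms do not exceed $C\|\nabla u\|_{L^\infty(\Omega)}\|\nabla u\|_{H^r(\Omega)}$.
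\end{proof}

\subsection{Estimates for the nonlinear terms}\label{sec:nonlinear}

The exact counterpart of $N_h$ is
$$
N(u;v_h)=((u\cdot\nabla)u,R_hv_h)+\alpha(S(u),\nabla v_h).
$$
The next lemma is the central step of the analysis. It holds for every $w_h\in Z_h$, however large.

\begin{lemma}\label{lem:key}
There is a constant $C_0$, depending only on $\Omega$, $k$ and the shape regularity, such that for all $w_h,v_h\in Z_h$,
\begin{align*}
|N(u;v_h)-N_h(w_h;\wh u,v_h)|
&\le N_h(w_h;v_h,v_h)+C_M\alpha h^{2r_*}\\
&\quad+\big(C_0\Lambda\|\wh u-w_h\|_\alpha+C_Mh^r\big)\|v_h\|_\alpha .
\end{align*}
\end{lemma}

\begin{proof}
Write $d=\wh u-w_h$, $b=R_hw_h$, $\psi=R_hv_h$ and $\Psi=G_hv_h$, and note that $\|\Psi\|\le\|\nabla v_h\|$. Neither $u$ nor $\nabla u$ jumps across faces, because $u\in H^2(\Omega)^3$. Therefore
$$
N(u;v_h)-N_h(w_h;\wh u,v_h)=E_1+E_2+\alpha(E_3+E_4+E_5+E_6),
$$
where
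\begin{align*}
E_1&=c(u;\xi,\psi),&E_2&=c(u;R_h\wh u,\psi)-c(b;R_h\wh u,\psi),\\
E_3&=c(u;G_h\wh u,\Psi)-c(b;G_h\wh u,\Psi),&E_4&=c(u;\Theta,\Psi),\\
E_5&=((u\cdot\nabla)\nabla u,\nabla v_h-\Psi),&E_6&=(Q(u,\eta)+Q(\eta+d,\wh u),\nabla v_h).
\end{align*}

The error in the advecting field is $\phi=u-b=\xi+R_hd$. Its normal component is single-valued on faces. By \eqref{L2} and the inverse inequality,
$$
\phi_K:=\|\phi\|_K+h_K\|\nabla\phi\|_K\le C\big(h_K^{r+1}|u|_{H^{r+1}(\omega_K)}+\|R_hd\|_K\big).
$$
Using $m_Kh_K\le\Lambda$, \eqref{R-stab}, and \eqref{m2} with $v=d$, we deduce
\begin{align}\label{phi}
\Big(\sum_K\phi_K^2\Big)^{\frac12}\le C_Mh^r+C\|R_hd\|,\qquad
\Big(\sum_Km_K^2\phi_K^2\Big)^{\frac12}\le C_Mh^r+C\Lambda\|\nabla d\| .
\end{align}

For $E_1$ we apply \eqref{c-Lip} with the advecting fields $u$ and $0$, and then \eqref{trace} and \eqref{L2}:
$$
|E_1|\le C\|u\|_{L^\infty(\Omega)}\sum_K\big(h_K^{-1}\|\xi\|_K+\|\nabla\xi\|_K\big)\|\psi\|_{\omega_K}\le C_Mh^r\|\psi\| .
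$$
By \eqref{Linf}, we have $|\nabla R_h\wh u|\le C\Lambda$ in $K$, and $|\lb R_h\wh u\rb|=|\lb\xi\rb|\le C\Lambda h_K$ on the interior faces of $K$. Thus \eqref{c-Lip}, \eqref{trace} and \eqref{phi} give
$$
|E_2|\le C\Lambda\sum_K\phi_K\|\psi\|_{\omega_K}\le\big(C_Mh^r+C\Lambda\|R_hd\|\big)\|\psi\| .
$$

Both $E_3$ and $E_4$ involve the quantity
$$
J=\sum_{F\in\CF_h}\int_F|\phi\cdot n_F|\,(|\Theta^-|+|\Theta^+|)\,(|\Psi^-|+|\Psi^+|).
$$
H\"older's inequality with exponents $4,4,2$, together with \eqref{trace} and \eqref{m1}, shows that
$$
J\le C\sum_K\big(h_K^{-1}\phi_K\big)\big(h_K^{\frac32}m_K\big)\big(h_K^{-\frac12}\|\Psi\|_{\omega_K}\big)
=C\sum_Km_K\phi_K\|\Psi\|_{\omega_K}.
$$
Since $\lb G_h\wh u\rb=-\lb\Theta\rb$, it follows from \eqref{c-Lip} and \eqref{m1} that $|E_3|\le C\sum_Km_K\phi_K\|\Psi\|_K+J$. Hence, by \eqref{phi},
\begin{align}\label{J}
|E_3|+J\le\big(C_Mh^r+C\Lambda\|\nabla d\|\big)\|\nabla v_h\| .
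\end{align}

We write $E_4$ in the form \eqref{c-adj}. Let $u_K$ be the mean value of $u$ on $K$. Then $(u_K\cdot\nabla)\Psi\in P_{k-2}^{3\times3}$, so that \eqref{orth} and the inverse inequality give
$$
|(\Theta,(u\cdot\nabla)\Psi)_K|=|(\Theta,((u-u_K)\cdot\nabla)\Psi)_K|\le C\Lambda\|\Theta\|_K\|\Psi\|_K .
$$
The face terms of $E_4$ carry the weight $|u\cdot n_F|$, whereas the dissipation of the scheme carries the weight $|b\cdot n_F|$. The elementary inequality $x\le\sqrt{xy}+|x-y|$, valid for $x,y\ge0$, yields
$$
|u\cdot n_F|\le|u|^{\frac12}|b\cdot n_F|^{\frac12}+|\phi\cdot n_F| .
$$
Therefore, by \eqref{L2}, \eqref{face} and \eqref{J},
\begin{align*}
|E_4|&\le C_Mh^r\|\Psi\|+\Big(\sum_K\int_{\partial K}|u|\,|\Theta|^2\Big)^{\frac12}|\Psi|_b+J\\
&\le\frac12|\Psi|_b^2+C_Mh^{2r_*}+\big(C_Mh^r+C\Lambda\|\nabla d\|\big)\|\nabla v_h\| .
\end{align*}

The last two terms are bounded by means of \eqref{product}, \eqref{L2} and \eqref{Linf}:
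\begin{align*}
|E_5|&=\big|\big((1-\Pi_h)[(u\cdot\nabla)\nabla u],\nabla v_h\big)\big|\le C_Mh^r\|\nabla v_h\|,\\
|E_6|&\le C\Lambda(\|\nabla\eta\|+\|\nabla d\|)\|\nabla v_h\|\le\big(C_Mh^r+C\Lambda\|\nabla d\|\big)\|\nabla v_h\| .
\end{align*}
We add the six estimates. The assertion follows because $\frac\alpha2|\Psi|_b^2\le N_h(w_h;v_h,v_h)$ by \eqref{N-pos}, and $\|R_hd\|\,\|\psi\|+\alpha\|\nabla d\|\,\|\nabla v_h\|\le\|d\|_\alpha\|v_h\|_\alpha$.
\end{proof}

\subsection{Estimates for the time-dependent problem}

We now prove Theorem \ref{thm:time}. By \eqref{reg} and \eqref{product}, for almost every $t$,
\begin{align}\label{sigma}
\|\sigma\|_{H^r(\Omega)}\le C_M\big(\nu+\alpha+\alpha\|\partial_tu\|_{H^{r+1}(\Omega)}\big).
\end{align}
In particular, all terms of \eqref{PDE2} are in $L^2(\Omega)^3$. Let $v_h\in Z_h$. Since $R_hv_h$ is orthogonal to gradients, testing \eqref{PDE2} with $R_hv_h$ gives
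\begin{align}\label{exact}
&(\partial_tu,R_hv_h)+\alpha(\nabla\partial_tu,\nabla v_h)+\nu(\nabla u,\nabla v_h)+N(u;v_h)\notag\\
&\qquad=(f,R_hv_h)+(\nabla\cdot\sigma,R_hv_h-v_h).
\end{align}
By \eqref{BDM}, we may subtract from $\nabla\cdot\sigma$ its elementwise projection onto $P_{k-2}^3$ in the last term. Since $r\le k$, this and \eqref{R-approx} lead to
\begin{align}\label{defect}
|(\nabla\cdot\sigma,R_hv_h-v_h)|\le Ch^r\|\sigma\|_{H^r(\Omega)}\|\nabla v_h\| .
\end{align}

Let $\wh u^n$, $\eta^n$ and $\xi^n$ be the functions associated with $u^n$, and let $e^n=\wh u^n-u_h^n\in Z_h$. We average \eqref{exact} over $(t_{n-1},t_n)$ and subtract \eqref{FEMa}. The result is
\begin{align}\label{error-eq}
(D_\tau e^n,v_h)_\alpha+\nu(\nabla e^n,\nabla v_h)+N_h(u_h^{n-1};e^n,v_h)=\sum_{j=1}^5F_j^n(v_h)\qquad\forall v_h\in Z_h,
\end{align}
where
\begin{align*}
F_1^n(v_h)&=-(D_\tau\xi^n,R_hv_h)-\alpha(\nabla D_\tau\eta^n,\nabla v_h),\\
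F_2^n(v_h)&=\nu(\nabla(\wh u^n-\bar u^n),\nabla v_h),\\
F_3^n(v_h)&=(\nabla\cdot\bar\sigma^n,R_hv_h-v_h),\\
F_4^n(v_h)&=\frac1\tau\int_{t_{n-1}}^{t_n}\big(N(u^n;v_h)-N(u(t);v_h)\big)\,dt,\\
F_5^n(v_h)&=N_h(u_h^{n-1};\wh u^n,v_h)-N(u^n;v_h).
\end{align*}
Set
$$
g_n=\Big(\frac1\tau\int_{t_{n-1}}^{t_n}\|\partial_tu\|^2_{H^{r+1}(\Omega)}\,dt\Big)^{\frac12},\qquad
\rho_n=(\tau+h^r)(1+g_n).
$$
Then $\|u(t)-u^n\|_{H^{r+1}(\Omega)}\le\tau g_n$ for $t\in[t_{n-1},t_n]$, and
\begin{align}\label{rho}
\sum_{n=1}^N\tau\rho_n^2\le C_M(\tau+h^r)^2 .
\end{align}

The estimate \eqref{L2} is linear in $u$ and applies to $D_\tau u^n$. Together with \eqref{sigma} and \eqref{defect}, it gives
$$
|F_1^n(v_h)|+|F_2^n(v_h)|+|F_3^n(v_h)|\le C_M\rho_n\big(\|v_h\|_\alpha+\nu\|\nabla v_h\|\big).
$$
Since $H^2(\Omega)\hookrightarrow L^\infty(\Omega)\cap W^{1,4}(\Omega)$, the quadratic maps $u\mapsto(u\cdot\nabla)u$ and $u\mapsto S(u)$ are Lipschitz continuous from bounded subsets of $H^2$ to $L^2$. Hence
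$$
|F_4^n(v_h)|\le C_M\tau g_n\|v_h\|_\alpha .
$$
For $F_5^n$ we use Lemma \ref{lem:key} with $w_h=u_h^{n-1}$, noting that
$$
\|\wh u^n-u_h^{n-1}\|_\alpha\le\|e^{n-1}\|_\alpha+\|I_h(u^n-u^{n-1})\|_\alpha\le\|e^{n-1}\|_\alpha+C\tau g_n .
$$

Now take $v_h=e^n$ in \eqref{error-eq}. The term $N_h(u_h^{n-1};e^n,e^n)$ occurs on both sides and cancels. With $A_n=C_M(\|e^{n-1}\|_\alpha+\rho_n)$, Young's inequality gives
\begin{align*}
&\frac1{2\tau}\big(\|e^n\|_\alpha^2-\|e^{n-1}\|_\alpha^2+\|e^n-e^{n-1}\|_\alpha^2\big)+\frac\nu2\|\nabla e^n\|^2\\
&\qquad\le A_n\|e^n\|_\alpha+C_M\big(\rho_n^2+\alpha h^{2r_*}\big).
\end{align*}
Moreover,
$$
A_n\|e^n\|_\alpha\le A_n\|e^{n-1}\|_\alpha+\frac\tau2A_n^2+\frac1{2\tau}\|e^n-e^{n-1}\|_\alpha^2 .
$$
Using only $\tau\le T$, we arrive at
$$
\|e^n\|_\alpha^2+\tau\nu\|\nabla e^n\|^2\le(1+C_M\tau)\|e^{n-1}\|_\alpha^2+C_M\tau\big(\rho_n^2+\alpha h^{2r_*}\big).
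$$
The initial error $e^0$ is the orthogonal projection of $-\eta^0$ onto $Z_h$, so that $\|e^0\|_\alpha\le\|\eta^0\|_\alpha\le C_Mh^r$. Iterating the last inequality and using \eqref{rho}, we obtain
$$
\max_{0\le n\le N}\|e^n\|_\alpha^2+\nu\sum_{n=1}^N\tau\|\nabla e^n\|^2\le C_M\big(\tau^2+h^{2r}+\alpha h^{2r_*}\big).
$$
Since $u^n-R_hu_h^n=\xi^n+R_he^n$ and $u^n-u_h^n=\eta^n+e^n$, Theorem \ref{thm:time} follows from \eqref{L2}.\qed

\begin{remark}
The general grade-two model \cite{PS22} has two independent moduli $\alpha_1=\alpha$ and $\alpha_2$. In that case $\sigma$ contains the additional term $\gamma A(u)^2$, where $\gamma=\alpha_1+\alpha_2$ and $A(u)=\nabla u+(\nabla u)^T$. Let $\chi$ be the projection of $\R^{3\times3}$ onto the ball of radius $2M$, and add $\gamma(\chi(A(u_h^{n-1}))^2,\nabla v_h)$ to the left side of \eqref{FEMa}. The map $A\mapsto\chi(A)^2$ is Lipschitz continuous, $\chi(A(u))=A(u)$, and $A(u)^2$ is bounded in $H^r$ as in \eqref{product}. The new terms in \eqref{error-eq} are therefore at most $C_M|\gamma|(\|\nabla e^{n-1}\|+\rho_n)\|\nabla v_h\|$. Thus Theorem \ref{thm:time} also holds for this model, with a constant that depends in addition on $|\gamma|/\alpha$.
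\end{remark}

\subsection{Estimates for the steady problem}

We turn to Theorem \ref{thm:steady}. By \eqref{N-pos} and \eqref{R-stab}, the map $\mathcal S_h$ is well defined and satisfies $\nu\|\nabla\mathcal S_h(w_h)\|\le C_1\|f\|$. It is continuous, since $N_h$ depends continuously on $w_h$. Brouwer's theorem therefore provides a fixed point.

Let $w_h\in Z_h$ and $e=\wh u-\mathcal S_h(w_h)$. From \eqref{steady} and the steady version of \eqref{exact} we get
$$
\nu\|\nabla e\|^2+N_h(w_h;e,e)=-\nu(\nabla\eta,\nabla e)+(\nabla\cdot\sigma,R_he-e)+N_h(w_h;\wh u,e)-N(u;e).
$$
Choose $c_*=1/(2C_0C_1^2)$. Then \eqref{R-stab}, \eqref{L2}, \eqref{sigma}, \eqref{defect} and Lemma \ref{lem:key} imply
$$
\|\nabla e\|^2\le\Big(\frac12\|\nabla(\wh u-w_h)\|+C_{M,\nu}h^r\Big)\|\nabla e\|+C_{M,\nu}\,\alpha h^{2r_*}.
$$
For nonnegative numbers, $x^2\le ax+b^2$ implies $x\le a+b$. Hence
$$
\|\nabla(\wh u-\mathcal S_h(w_h))\|\le\frac12\|\nabla(\wh u-w_h)\|+C_{M,\nu}\big(h^r+\alpha^{\frac12}h^{r_*}\big).
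$$
We apply this inequality to a fixed point, or successively to the iterates $w_h^j$, and use \eqref{L2}. This proves Theorem \ref{thm:steady}.\qed

\section{Solutions in convex polyhedra}\label{sec:convex}

In this section $\Omega$ is a convex polyhedron, and we prove Theorem \ref{thm:convex}. The existence argument is the familiar splitting into a Stokes problem and a transport equation; see \cite{GGS,Be12,CGR}. It is included so that the solutions are obtained in exactly the class needed above.

\subsection{Regularity}

Let $H=\{z\in L^2(\Omega)^3:\nabla\cdot z=0\}$. We use two published results.
\begin{enumerate}
\item[(A)] Every $z\in H$ can be written as $z=\curl y$ with $\|y\|_{H^1(\Omega)}\le C\|z\|$; see \cite[Chapter I, Theorem 3.4]{GR}.
\item[(B)] If $v\in V$ and $-\Delta v+\nabla\pi=y$, then $\|v\|_{H^2(\Omega)}\le C\|y\|$ and $\|\nabla v\|_{L^\infty(\Omega)}\le C\|y\|_{L^6(\Omega)}$. See \cite{Da} for the first estimate, and \cite[Chapter 11]{MR} and \cite{GNS} for the second.
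\end{enumerate}

\begin{lemma}\label{lem:reg}
The operators $L_0v=-\curl\Delta v$ and $L_\alpha v=\curl(v-\alpha\Delta v)$ are isomorphisms from $Y$ onto $H$, and
$$
\|v\|_{X^1}\le C\|L_0v\|\qquad\forall v\in Y .
$$
\end{lemma}

\begin{proof}
Given $z\in H$, take $y$ from (A). The Lax--Milgram lemma gives $v\in V$ such that $-\Delta v-y$ is a gradient, and then $L_0v=z$. If $L_0v=0$, then $\Delta v$ is a gradient because $\Omega$ is convex. It therefore annihilates $V$, and $v=0$. The same argument applies to $L_\alpha$.

Let $v\in Y$ and $z=L_0v$. By the construction above, (B) and $H^1\hookrightarrow L^6$,
$$
\|v\|_{H^2(\Omega)}+\|\nabla v\|_{L^\infty(\Omega)}\le C\|z\|.
$$
Furthermore, $\Delta^2v=\curl z$. The interior $H^3$ estimate for the biharmonic operator, the Sobolev embedding and scaling give, for every affine vector field $a$,
$$
\|\nabla^3v\|_{B_x}+\delta(x)^{-\frac12}\|\nabla^2v\|_{L^3(B_x)}\le C\big(\|z\|_{B_x'}+\delta(x)^{-3}\|v-a\|_{B_x'}\big).
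$$
First take $a=0$ and use $\|v\|_{B_x'}\le C\delta(x)^{5/2}\|\nabla v\|_{L^\infty(\Omega)}$. This gives $\Lambda(v)\le C\|z\|$. Next choose $a$ with $\|v-a\|_{B_x'}\le C\delta(x)^2\|\nabla^2v\|_{B_x'}$. This gives
$$
\|\delta\nabla^3v\|_{B_x}\le C\big(\|z\|_{B_x'}+\|\nabla^2v\|_{B_x'}\big).
$$
Squaring and summing over $x=x_j$, we obtain $\|\delta\nabla^3v\|\le C\|z\|$.
\end{proof}

\subsection{Existence and convergence}

Let $\lambda=\nu/\alpha$. Given $w\in L^\infty(0,T;V)$ with $|\nabla w|\le A$, $g\in L^1(0,T;H)$ and $z^0\in H$, consider the linear problem
\begin{align}\label{lin}
\partial_tz+\lambda z+\curl(z\times w)=g,\qquad z(0)=z^0 .
\end{align}
The flow $\varphi_{t,s}$ of $w$ consists of volume-preserving bi-Lipschitz maps of $\Omega$ onto itself. The push-forward $U_{t,s}z=(\nabla\varphi_{t,s}\,z)\circ\varphi_{t,s}^{-1}$ maps $H$ into $H$, with norm at most $e^{A(t-s)}$. For $z\in H$ we have $\curl(z\times w)=(w\cdot\nabla)z-(z\cdot\nabla)w$, so \eqref{lin} is a linear ordinary differential equation along trajectories. Its unique solution in $L^\infty(0,T;H)$ is given by Cauchy's formula
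\begin{align}\label{Cauchy}
z(t)=e^{-\lambda t}U_{t,0}z^0+\int_0^te^{-\lambda(t-s)}U_{t,s}g(s)\,ds .
\end{align}
If $w$ and $g$ are independent of time and $A<\lambda$, then \eqref{Cauchy} converges as $t\to\infty$ to a limit independent of $z^0$. This limit is the unique steady solution in $H$, and its norm is at most $\|g\|/(\lambda-A)$.

\begin{proof}[Proof of Theorem \ref{thm:convex}]
(i) Let $z^0=L_\alpha u^0$ and $R=2\|z^0\|+1$. Let $\mathcal K$ be the set of $\tilde z\in C([0,T];H^{-1}(\Omega)^3)$ such that
$$
\tilde z(t)\in H\ \mbox{ and }\ \|\tilde z(t)\|\le R\ \mbox{ for all }t,\qquad
\|\partial_t\tilde z\|_{L^2(0,T;H^{-1}(\Omega))}\le R' .
$$
It is convex, and compact by the Arzel\`a--Ascoli theorem. To $\tilde z\in\mathcal K$ we associate $w=L_\alpha^{-1}\tilde z$ and the solution $z$ of \eqref{lin} with $g=\curl(f+\lambda w)$. By Lemma \ref{lem:reg} and \eqref{Cauchy},
$$
\|z(t)\|\le e^{C_\alpha RT}\big(\|z^0\|+T^{\frac12}\|\curl f\|_{L^2(0,T_0;L^2(\Omega))}+C_\alpha RT\big),
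$$
where $C_\alpha$ depends only on $\Omega$ and $\alpha$. The right side is at most $R$ if $T$ is small. Equation \eqref{lin} then bounds $\partial_tz$ in $L^2(0,T;H^{-1}(\Omega))$ in terms of $R$ and the data, and we let $R'$ be this bound. Thus $\tilde z\mapsto z$ maps $\mathcal K$ into itself.

This map is continuous. Indeed, if $\tilde z_j\to\tilde z$ in $\mathcal K$, then $\tilde z_j(t)\rightharpoonup\tilde z(t)$ in $H$ for every $t$. By Lemma \ref{lem:reg}, $w_j(t)\to w(t)$ weakly in $H^2$ and strongly in $H^1$, with uniform bounds. Every limit point of $z_j$ in $\mathcal K$ therefore solves \eqref{lin} for $w$, and so equals $z$. Schauder's theorem gives a fixed point $z$. For $u=L_\alpha^{-1}z$ we have $\lambda(z-\curl u)=-\nu\curl\Delta u$, so \eqref{lin} is the curl of \eqref{PDEa}. Since $\Omega$ is convex, $u$ solves \eqref{PDE}--\eqref{IBC} for a suitable $P$.

Now let $u\in L^\infty(0,T;Y)$ be any solution, on any interval $[0,T]\subset[0,T_0]$. By Lemma \ref{lem:reg}, the function $F=f+\nu\Delta u-L_\alpha u\times u$ is in $L^2(0,T;L^2(\Omega)^3)$, and
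$$
(\partial_tu,v)+\alpha(\nabla\partial_tu,\nabla v)=(F,v)\qquad\forall v\in V .
$$
Hence $\partial_tu\in L^2(0,T;V)$, and (B) gives $\partial_tu\in L^2(0,T;H^2(\Omega)^3)$. In particular $u$ is continuous with values in $H^2$, so by weak lower semicontinuity the bound on $\|L_0u(t)\|$ holds for every $t$. Lemma \ref{lem:reg} now yields \eqref{reg} with $r=1$. The error estimate is Theorem \ref{thm:time}, in which $r_*=1$ for $k\ge2$ and $r_*=\frac12$ for $k=1$. Any two solutions are limits of the same numerical solutions, and therefore coincide.

(ii) Let $R=4\|\curl f\|/\nu\le4c_0\nu$. The closed ball of radius $R$ in $H$ is convex and compact in $H^{-1}(\Omega)^3$. For $\tilde z$ in this ball let $w=L_0^{-1}\tilde z$. By Lemma \ref{lem:reg}, $|\nabla w|\le CR$ and $\|\curl((w\cdot\nabla)w)\|\le CR^2$. If $c_0$ is small, then $CR\le\nu/4\le\lambda/4$. The equation
$$
\nu z+\alpha\curl(z\times w)=\curl\big(f-(w\cdot\nabla)w\big)
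$$
then has a unique solution $z\in H$, and
$$
\|z\|\le\frac2\nu\big(\|\curl f\|+CR^2\big)\le R .
$$
The map $\tilde z\mapsto z$ is continuous as in (i), so it has a fixed point $z$. For $u=L_0^{-1}z$, the equation above is the curl of the steady version of \eqref{PDEa}. Thus $u$ is a steady solution, and $\|u\|_{X^1}\le CR\le4Cc_0\nu$. After decreasing $c_0$ so that $4Cc_0\le c_*$, we can apply Theorem \ref{thm:steady} with $r=1$.
\end{proof}

\section{Conclusions}

We have proved convergence, with rates, of a finite element method for grade-two fluids in three dimensions. The method requires one linear velocity--pressure solve per time step, contains no stabilization parameter, and satisfies the energy inequality \eqref{energy}. In convex polyhedra it is first-order accurate in $H^1$ for as long as the solution stays in the natural class, and for steady flows with small data. The analysis depends on the no-slip condition and on the boundedness of the exact velocity gradient. It therefore does not cover inflow boundaries or the singular solutions that occur at re-entrant edges. Steady flows with large data and error estimates for the pressure are not treated here.

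\end{document}
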